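# Cycle lengths under the one-sided Bang-Jensen–Gutin–Li condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhang proved that a strong digraph of order $n$ is pancyclic, apart from two exceptional families, if every vertex of a nonadjacent pair with a common in-neighbour or a common out-neighbour has degree at least $n$. We remove the hypothesis on common out-neighbours and determine all exceptions. Under the still weaker, original hypothesis of Bang-Jensen, Gutin and Li, we determine all digraphs that miss two or more cycle lengths. We also characterize the non-pancyclic strong locally out-semicomplete and in-semicomplete digraphs, which solves a problem of Li and Zhang.

## 1. Introduction

Digraphs are finite, without loops or parallel arcs. Paths and cycles are directed, and 2-cycles are allowed. In a digraph of order $n$, an integer $k\in[3,n]$ is a *missing length* if there is no $k$-cycle. The digraph is *pancyclic* if no length is missing. We write $d(v)=d^+(v)+d^-(v)$. The complete bipartite digraph is $K^*_{q,q}$, and $K^*_{q,q}-e$ is obtained from it by deleting one arc.

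A *bad pair* is a pair of nonadjacent vertices with a common **in**-neighbour. A digraph without bad pairs is *locally out-semicomplete*, or an *LOSD*. Its converse is *locally in-semicomplete*, and a digraph with both properties is *locally semicomplete*.

### Previous results

Bang-Jensen, Gutin and Li [3] proved that a strong digraph of order $n$ is Hamiltonian if
$$\min\{d(x),d(y)\}\ge n-1\quad\text{and}\quad d(x)+d(y)\ge 2n-1\quad\text{for every bad pair }\{x,y\}.\tag{BGL}$$

Darbinyan and Karapetyan [6] asked which of these digraphs are not pancyclic. They proved that those of minimum semi-degree at least two have an $(n-1)$-cycle, except for $K^*_{n/2,n/2}$ and $K^*_{n/2,n/2}-e$.

The best pancyclicity theorem of this type that I know is due to Li and Zhang [8], following [10]. It assumes that $D$ is strong and that $d(v)\ge n$ whenever $v$ lies in a bad pair of $D$ **or of its converse**. It concludes that $D$ is pancyclic, locally semicomplete, or $K^*_{n/2,n/2}$. The non-pancyclic strong locally semicomplete digraphs are known [2].

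Li and Zhang point out that a one-sided theorem requires a characterization of the non-pancyclic locally in-semicomplete digraphs. They pose this as their Problem 1.

Under Meyniel's condition, which requires $d(x)+d(y)\ge 2n-1$ for *all* nonadjacent pairs, the non-pancyclic strong digraphs were determined by Darbinyan and by Benhocine; see [5, Theorem 1.10].

### New results

**Theorem 1.** *Let $D$ be a strong digraph of order $n\ge3$ that satisfies* (BGL). *Suppose $D$ is not an LOSD, $K^*_{n/2,n/2}$ or $K^*_{n/2,n/2}-e$.*

*(a) $D$ has at most one missing length.*

*(b) If every vertex in a bad pair has degree at least $n$, then $D$ is pancyclic.*

The next theorem treats LOSDs. An oriented graph $\Gamma$ (a digraph without 2-cycles) on $\mathbb Z_r$ is *in-round* if every in-neighbourhood $N^-(j)$ is a nonempty cyclic interval ending at $j-1$. Let $g(\Gamma)$ be the length of its shortest cycle.

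An *in-round composition* over $\Gamma$ is built as follows.

1. Take disjoint strong LOSDs $D_i$, $i\in\mathbb Z_r$, called *parts*. Single vertices are allowed.
2. For each arc $ij$ of $\Gamma$, choose a nonempty set $E_{ij}\subseteq V(D_j)$ of pairwise adjacent vertices, with $E_{ij}\subseteq E_{i+1,j}$ whenever $i+1\ne j$.
3. Add all arcs from $V(D_i)$ to $E_{ij}$.

Let $L(D)$ denote the set of cycle lengths of $D$.

**Theorem 2.** *(a) An in-round composition $D$ of order $n$ is a strong LOSD, and*
$$L(D)=[g(\Gamma),n]\cup\bigcup_i L(D_i).$$

*(b) Let $3\le k\le n$. A strong LOSD of order $n$ has no $k$-cycle if and only if it is an in-round composition with $g(\Gamma)>k$ in which no part has a $k$-cycle.*

Thus the strong LOSDs without a $k$-cycle are exactly the digraphs obtained from strong LOSDs of order less than $k$ by repeated composition over in-round graphs of girth greater than $k$. Reversing all arcs solves Problem 1 of [8].

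Since $K^*_{n/2,n/2}-e$ has a vertex of degree $n-1$ in a bad pair, the two theorems give the following.

**Corollary 3.** *Let $D$ be a strong digraph of order $n\ge3$ in which every vertex in a bad pair has degree at least $n$. Then $D$ is non-pancyclic if and only if either $D=K^*_{n/2,n/2}$, or $D$ is an in-round composition such that, for some $k$ with $3\le k<g(\Gamma)$, no part has a $k$-cycle.*

Applying Theorem 1(b) to both $D$ and its converse recovers the theorem of [8].

### Sharpness

The following example is due to Thomassen [9]; see also [6]. Let $n\ge5$ and $(n+1)/2<k<n$. On $\{1,\dots,n\}$ take all arcs $i+1\to i$, and all arcs $i\to j$ with $i<j$ and $j-i\ne k-1$.

A cycle must descend through every vertex from its largest to its smallest, and then return by one arc. Hence there is no $k$-cycle. Each vertex has at most one non-neighbour. The adjacent vertices $1$ and $n$ have degree $n-1$, and all other vertices have degree at least $n$. So (BGL) holds in both the digraph and its converse. The pair $\{1,k\}$ is bad, and there is a 3-cycle.

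Thus the missing length in Theorem 1(a) can occur. The example also answers Problem 2 of [8] negatively. That problem asks whether two-sided (BGL) forces pancyclicity outside the locally semicomplete and bipartite exceptions. Theorem 1(a) shows that it fails by at most one length. I do not classify the digraphs in Theorem 1(a) that miss exactly one length.

## 2. Tools

In Sections 2 and 3, $D$ is strong and satisfies (BGL). A vertex is *bad* if it lies in a bad pair, and *good* otherwise. It is *heavy* if its degree is at least $n$. If $u\to v\to u$, we write $u\leftrightarrow v$ and call $v$ a *double neighbour* of $u$. For $v\notin S$, the notation $S\Rightarrow v$ means that every vertex of $S$ dominates $v$ and that $v$ has no out-neighbour in $S$. For a statement $A$, we put $[A]=1$ if $A$ holds and $[A]=0$ otherwise.

For $u\neq v$, let $\varepsilon(u,v)$ be the number of arcs between $u$ and $v$, minus one. Put
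$$\varepsilon(u,S)=\sum_{v\in S-u}\varepsilon(u,v),\qquad \varepsilon(u)=\varepsilon(u,V(D))=d(u)-(n-1).$$
So $\varepsilon(u)$ is the number of double neighbours of $u$ minus its number of non-neighbours. Condition (BGL) says that bad vertices have $\varepsilon\ge0$ and that every bad pair contains a heavy vertex.

Let $\mu(u,S)=\sum_{v\in S-u}(1-\varepsilon(u,v))$. This is the number of absent arcs between $u$ and $S-u$.

A vertex $v$ outside a path or cycle is *insertable* if $p\to v\to p^+$ for some arc $pp^+$ of that path or cycle. The first inequality below is classical [4].

**Lemma 4.**

*(a) Let $P$ be a path from $s$ to $t$, and let $v\notin P$ be non-insertable. Then $\varepsilon(v,P)\le[v\to s]+[t\to v]-1$. If $v$ is good and has an in-neighbour on $P$, then $t\to v$.*

*(b) If a good vertex $v$ outside a cycle $C$ has an in-neighbour on $C$, then $v$ is insertable or $C\Rightarrow v$.*

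*(c) If $Z$ is a set of good vertices, each with a double neighbour on a cycle $C$, then for every $Z'\subseteq Z$ there is a cycle with vertex set $V(C)\cup Z'$.*

*Proof.* For each arc $pp^+$ of $P$, at most one of $p\to v$ and $v\to p^+$ holds. This gives the inequality.

If $v$ is good and $p\to v$, then $v$ is adjacent to $p^+$. If $v$ is also non-insertable, this forces $p^+\to v$. Iterating proves the rest of (a) and also (b). For (c), insert the vertices one at a time using (b). ∎

An *ear* of a cycle $C$ is a walk $t\,y_1\cdots y_r\,s$, where $r\ge1$, the $y_i$ are distinct vertices outside $C$, and $s,t\in C$. We allow $s=t$. Its *gap* $F$ is the set of vertices strictly between $t$ and $s$ going forward along $C$. If $s=t$, then $F=V(C)-t$.

Start with the path $P=C-F$ from $s$ to $t$, and insert vertices of $F$ one at a time for as long as possible. Let $P'$ be the resulting path, and let $F'$ be the set of vertices of $F$ not inserted. If $F'=\emptyset$, there is a cycle on $V(C)\cup\{y_1,\dots,y_r\}$.

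The next lemma is a quantitative form of the argument in [3].

**Lemma 5.** *Suppose that $F'\ne\emptyset$, and that $y=y_1$ has no neighbour in $F$ and is not insertable in $C$. Then $y$ and the first vertex of $F'$ after $t$ are bad. Every bad $w\in F'$ satisfies*
$$\sum_{z\notin V(C)\cup\{y\}}\bigl(\varepsilon(z,y)+\varepsilon(z,w)\bigr)\ \ge\ 1+\delta(w),\tag{1}$$
*where*
$$\delta(w)=[y\not\to s]+[w\not\to s]+|F\setminus F'|+\mu(w,F')+\bigl(\varepsilon(y)+\varepsilon(w)-[t\to w]\bigr).$$
*Each of these five terms is nonnegative.*

*Proof.* The vertex $y$ forms a bad pair with every out-neighbour of $t$ in $F$, including the successor of $t$ on $C$. So $y$ is bad, and the last term is nonnegative.

The first vertex of $F'$ has an in-neighbour on $P'$. If it were good, then $t$ would dominate it by Lemma 4(a), and it would form a bad pair with $y$. Hence it is bad.

Lemma 4(a) gives
$$\varepsilon(y,C)\le 1-[y\not\to s]-|F|,$$
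$$\varepsilon(w,C)\le [t\to w]-[w\not\to s]+|F'|-1-\mu(w,F').$$
The sum in (1) equals $\varepsilon(y)+\varepsilon(w)-\varepsilon(y,C)-\varepsilon(w,C)+1$, and (1) follows. ∎

If $z$ contributes a positive term to (1), then at least three of the four arcs between $z$ and $\{y,w\}$ exist. In that case $y\to z\to w$ or $w\to z\to y$.

Now let $C=v_0\cdots v_{N-1}v_0$, with indices in $\mathbb Z_N$. For $u\notin C$ put
$$I(u)=\{i:v_i\to u\},\qquad O(u)=\{i:u\to v_i\}.$$
Call $u$ *two-way* if both sets are nonempty.

We use the following elementary fact. If $\emptyset\ne A\subseteq\mathbb Z_N$ and $A+[0,\alpha]\ne\mathbb Z_N$, then
$$|A+[0,\alpha]|\ge|A|+\alpha.\tag{2}$$
For $\alpha\ge1$, equality forces $A$ to be a cyclic interval. Indeed, adding $\{0,1\}$ to a nonempty proper subset increases its size by its number of maximal intervals.

Part (a) of the next lemma extends a count of Häggkvist and Thomassen [7].

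**Lemma 6.** *Let $k$ be a missing length, let $C$ be a cycle of length $N\ge k-1$, and let $u\notin C$.*

*(a) Suppose $u$ is two-way and has $\alpha$ good and $\beta$ bad double neighbours outside $C$. Then $\varepsilon(u)\le\beta$. If equality holds, then*
$$\mathbb Z_N\setminus I(u)=O(u)+[k-2-\alpha,\,k-2],\qquad |I(u)|+|O(u)|=N-\alpha.\tag{3}$$

*(b) Suppose $O(u)=\emptyset$ and $Q$ is a shortest path from $u$ to $C$, or $I(u)=\emptyset$ and $Q$ is a shortest path from $C$ to $u$. Let $\beta'$ be the number of bad double neighbours of $u$ outside $Q$. Then $\varepsilon(u)\le\beta'$. If some $k'$ with $k<k'\le N+2$ is also missing, then $\varepsilon(u)\le\beta'-1$.*

*Proof.* (a) By Lemma 4(c), all lengths in $[2,\alpha+1]$ occur, so $\alpha\le k-2$. Suppose $o\in O(u)$ and $o+i\in I(u)$, with $k-2-\alpha\le i\le k-2$. Then the cycle $uv_o\cdots v_{o+i}u$ extends to a $k$-cycle by Lemma 4(c), which is impossible.

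So $I(u)$ is disjoint from $O(u)+[k-2-\alpha,k-2]$. By (2),
$$\varepsilon(u,C)=|I(u)|+|O(u)|-N\le-\alpha.$$
The vertices outside $C$ contribute at most $\alpha+\beta$ to $\varepsilon(u)$. Both assertions follow.

(b) The proof uses only Lemma 4(c), whose statement is symmetric in the direction of arcs. So we treat only the case $O(u)=\emptyset$. Continue $Q$ around $C$ to obtain a path $u=q_1,q_2,\dots$ with at least $N+2$ vertices. The only out-neighbour of $u$ on this path is $q_2$.

Let $\eta=[q_2\to u]$, and let $\alpha$ be the number of good double neighbours of $u$ outside the path. Then $u$ has $\alpha+\eta+\beta'$ double neighbours. Lemma 4(c) gives all lengths in $[2,\alpha+\eta+1]$, so $k\ge\alpha+\eta+2$.

If $k-\alpha-\eta<i\le k$, then $i\ge3$. Also $q_i\not\to u$, since otherwise the resulting $i$-cycle extends to a $k$-cycle. This gives $\alpha+\eta$ non-neighbours of $u$. If $k'$ is missing, then $q_{k'}$ is one more. ∎

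## 3. Proof of Theorem 1

Assume that $D$ has a bad pair and that one of the following holds.

* **(T)** At least two lengths are missing. Let $k<k'$ be the two smallest.
* **(H)** Every bad vertex is heavy, and some length is missing. Let $k$ be the smallest.

We must show that $D$ is $K^*_{n/2,n/2}$ or $K^*_{n/2,n/2}-e$.

Put $m=k'-1$ in case (T) with $k'>k+1$, and put $m=k-1$ otherwise. There is a heavy vertex, and hence a 2-cycle. So $D$ has an $m$-cycle and no $(m+1)$-cycle. Also $k-1\le m<n$, and in case (T) we have $k'\le m+2$.

Call a cycle *long* if its length is at least $m$. In both cases, Lemma 6(b) gives:

> **(∗)** If a bad vertex outside a long cycle is not two-way, then $\beta'\ge1$ for every path $Q$ as in Lemma 6(b).

### Step 1. Some long cycle omits a bad vertex.

Suppose an $m$-cycle $C$ contains all bad vertices. Let $A\neq\emptyset$ be the set of outside vertices with an in-neighbour on $C$. No vertex is insertable in $C$, so $C\Rightarrow v$ for every $v\in A$.

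Let $y_1\cdots y_rs$ be a shortest path from $A$ to $C$. Following $C$ from $s$ and returning to $y_1$ gives all lengths from $r+1$ to $r+m$. Since $m+1$ is missing, $r\ge m+1$.

The vertices $y_2,\dots,y_{r-1}$ have no neighbours on $C$. So every vertex of $C$ has at least $m-1$ non-neighbours. It has at most $m-1$ double neighbours, since they all lie on $C$. Hence no bad vertex is heavy, contradicting (BGL). This proves Step 1.

Let $b$ be the least **positive** number of bad vertices omitted by a long cycle. Call a long cycle *optimal* if it omits exactly $b$ bad vertices and its vertex set is maximal subject to this. If $C$ is optimal, then every cycle whose vertex set properly contains $V(C)$ contains all bad vertices.

### Step 2. We have $b\ge2$.

Suppose that $C=v_0\cdots v_{N-1}v_0$ is optimal and that $u$ is the only bad vertex outside it. By (∗), $u$ is two-way. Lemma 6(a) gives $\varepsilon(u)\le0$. Hence we are in case (T), and $\varepsilon(u)=0$. No other outside vertex is insertable in $C$.

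**Case A: $N<k'-1$.** Then $k=N+1$ and $k'=N+2$. Among ears of the forms $t\,u\,s$ and $t\,u\,z\,s$, choose one with smallest gap $F$. Then $u$ has no neighbour in $F$. Since $N+1$ and $N+2$ are missing, $u$ is not insertable and $F'\ne\emptyset$.

By (1), there are $w\in F$ and $z\notin V(C)\cup\{u\}$ with $u\to z\to w$ or $w\to z\to u$. The first possibility contradicts the minimality of $F$. In the second, $C\Rightarrow z$ by Lemma 4(b). For $o\in O(u)$, replacing the arc $v_{o-1}v_o$ by $v_{o-1}zuv_o$ gives an $(N+2)$-cycle, a contradiction.

**Case B: $N\ge k'-1$.** Write $I=I(u)$, $O=O(u)$, $p=k'-k$ and $j=k'-2$. Then $0<p<j<N$.

Equation (3) holds for both $k$ and $k'$. So the nonempty proper set $O+[0,\alpha]$ is invariant under adding $p$, and therefore is not an interval. The equality case of (2) forces $\alpha=0$. Thus
$$O+p=O,\qquad\text{and}\qquad i\in O\iff i+j\notin I.\tag{4}$$

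Let $w$ form a bad pair with $u$. Then $w$ is heavy and lies on $C$, say $w=v_0$. By Lemma 4(b), $w$ has no double neighbour outside $C$. It is nonadjacent to $u$, so $\varepsilon(w,C)\ge2$. Applying Lemma 4(a) to the path $C-w$, we find $c\in[1,N-2]$ with
$$v_c\to w\to v_{c+1}.$$

Regard $I$ and $O$ as periodic sets of integers. Let $a$ be the least element of $O$ in $[1,N-1]$, and let $a'$ be the greatest element of $I$ in $[1,N-1]$. Since $0\notin I\cup O$, (4) gives $a\le N-j$ and $a'\ge j$. In each of three cases we find a cycle of length $j+2=k'$.

*Suppose $c<a$.* Let $i$ be the greatest nonpositive element of $O$. Then $i>-j$ by periodicity. Also $i+c\notin O$, so $i+c+j\in I$. Take
$$u\,v_i\cdots v_0\,v_{c+1}\cdots v_{i+c+j}\,u.$$
Its vertices are distinct because $c+j\le N-1$.

*Suppose $c\ge a'$.* This is the previous case with all arcs reversed, using the arc $v_c\to w$.

*Suppose $a\le c<a'$.* Call $i$ a *start* if $i\in O$ and $i-1\notin O$. For a start $i$, (4) gives $i+j-1\in I$. Both $a$ and $a'-j+1$ are starts.

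Let $i$ be the least start with $i\ge\max\{1,c-j+2\}$. Then $i\le a'-j+1$. Also $i\le c$: if $c-j+2\le1$, then $i=a$; otherwise the $j-1\ge p$ integers of $[c-j+2,c]$ include a start. So $1\le i\le c<i+j-1\le N-1$, and we take
$$u\,v_i\cdots v_c\,w\,v_{c+1}\cdots v_{i+j-1}\,u.$$

Each case contradicts the absence of $k'$-cycles. This proves Step 2.

### Step 3. An exchange argument.

**Claim.** *Let $C$ be optimal, let $x\notin C$ be bad, and suppose some ear of $C$ avoids $x$. Then $b=2$, and some optimal cycle omits $x$ and another bad vertex that is heavy. In case (H), the bad vertex outside $C$ other than $x$ is two-way.*

*Proof.* Choose an ear $t\,y\cdots s$ avoiding $x$ with smallest gap $F$, and use the notation of Lemma 5. Optimality gives $F'\ne\emptyset$.

By the minimality of $F$, the vertex $y$ is not insertable and has no neighbour in $F$. For the same reason, no outside vertex $z\ne x$ satisfies $y\to z\to w$ or $w\to z\to y$ with $w\in F$. So only $x$ can contribute positively to (1).

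Let $B\ne\emptyset$ be the set of bad vertices in $F'$. Since $\varepsilon(x,y)+\varepsilon(x,w)=2-\mu(x,\{y,w\})$, we obtain
$$\mu(x,\{y,w\})+\delta(w)\le1\qquad(w\in B).\tag{5}$$
Call each unit on the left of (5) a *defect* of $w$. Each $w\in B$ has at most one defect. In particular, the vertices of $B$ are pairwise adjacent. Let $f$ be the first vertex of $F$. It forms a bad pair with $y$.

We first show that for every $i\in[1,|B|]$ there is a cycle $Q_i$ consisting of $P'$, $x$, $y$ and exactly $i$ vertices of $B$. It suffices to find a path $w_1\cdots w_i$ in $B$ satisfying one of
$$\text{(I)}\quad y\to x\to w_1\ \text{ and }\ w_i\to s,\qquad\qquad\text{(II)}\quad w_1=f\ \text{ and }\ w_i\to x\to y\to s.$$

If $y\not\to x$, this is the defect of every vertex of $B$. Then $F'=F$ and $f\in B$, the set $B$ induces a complete digraph, and (II) can be satisfied.

If $y\to x$, but $x\not\to y$ or $y\not\to s$ or $F'\ne F$, there are again no other defects. Then $B$ induces a complete digraph, and (I) can be satisfied.

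So assume $x\leftrightarrow y$, $y\to s$ and $F'=F$. Then $f\in B$. For $i=1$ use $f$: either $f\to x$, or else $x\to f\to s$. For $i\ge2$ there are three possibilities.

* Some distinct $w,w'\in B$ have $w'\not\to w$. This is the defect of both. So $x\to w\to w'\to s$, and both are double neighbours of all other vertices of $B$. Any $i-2$ of those other vertices can be ordered into a path, since they are pairwise adjacent. Placing that path between $w$ and $w'$ gives (I).
* $B$ induces a complete digraph, and all its vertices dominate $x$. Then use (II).
* $B$ induces a complete digraph, and $w\not\to x$ for some $w\in B$. Then $x\to w\to s$. Any other $w'\in B$ has $x\to w'$ or $w'\to s$. Use $w$ and $w'$ as the two ends in (I).

Thus the cycles $Q_i$ exist. By (5), a vertex of $B$ on $Q_i$ is a double neighbour of all but at most one vertex of $F'\setminus B$. By Lemma 4(c), adding good vertices extends $Q_i$ to a cycle of length at least
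$$|P'|+2+i+|F'|-|B|-1=|C|+1+i-|B|.$$

For $i=|B|$, this cycle is long and omits exactly $b-2$ bad vertices. Hence $b=2$. If $|B|\ge2$, then $i=|B|-1$ gives a long cycle omitting exactly one bad vertex, which is impossible. So $B=\{w\}$, where $w$ is the first vertex of $F'$.

In case (H), the last term of $\delta(w)$ is positive. So $y\to s$ by (5), and $y$ is two-way.

If $y$ is heavy, we are done. Suppose it is not. We show that $w=f$. Otherwise $F\setminus F'=\{f\}$ is the defect of $w$. Then $w$ is the successor of $f$, and $y\to x\to w$. Replacing $t\,f\,w$ in $C$ by $t\,y\,x\,w$ gives a long cycle whose only omitted bad vertex is $f$, a contradiction. Hence $w=f$, and so $w$ is heavy.

Let $Z$ be the set of good double neighbours of $y$ outside $C$. Since
$$0\le\varepsilon(y)\le(1-|F|)+|Z|+1,$$
we have $|Z|\ge|F|-2$. Adding $Z$ to $Q_1$ gives a cycle of length
$$|P'|+3+|Z|\ge|C|+1\ge m+1.$$
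As $m+1$ is missing, $|P'|+1+|Z|\ge m$.

Now add $Z$ to the cycle formed by $P'$ and the chosen ear. The result is long, and the bad vertices it omits are exactly $x$ and $w$. It extends to an optimal cycle omitting the same two bad vertices. ∎

### Step 4. We have $b=2$, and some optimal cycle omits two bad vertices that are both heavy and two-way.

Let $C$ be optimal. Suppose every ear contains all bad vertices outside $C$. Let $u$ be the first bad internal vertex of some ear. Any path from $u$ to $C$, together with the part of that ear before $u$, contains an ear. So every such path contains all the other bad vertices outside $C$. Since $b\ge2$, we get $O(u)=\emptyset$ and $\beta'=0$, contrary to (∗). Hence the Claim applies, and $b=2$.

Let $x,y$ be the bad vertices outside any optimal cycle $C$, in either order. Then some ear avoids $x$. Otherwise, either all paths from $y$ to $C$ or all paths from $C$ to $y$ contain $x$, again contrary to (∗).

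Apply the Claim once to obtain an optimal cycle omitting a heavy bad vertex. Apply it again, with that vertex in the role of $x$. We obtain an optimal cycle whose two omitted bad vertices are both heavy.

In case (H), both are two-way by the Claim. In case (T), both are two-way because Lemma 6(b) would otherwise give $\varepsilon\le\beta'-1\le0$.

### Step 5. $D$ is one of the two bipartite exceptions.

Let $C=v_0\cdots v_{N-1}v_0$ and $x,y$ be as in Step 4. By Lemma 6(a), $x\leftrightarrow y$ and (3) holds for both $x$ and $y$.

Let $Z_x$ and $Z_y$ be their sets of good double neighbours outside $C$, and put $\gamma=|Z_x\cup Z_y|$. Lemma 4(c), applied to the 2-cycle $xyx$, gives $\gamma\le k-3$. Applied to cycles $x\,y\,v_o\cdots v_{o+i}\,x$, it gives
$$I(x)\cap\bigl(O(y)+[k-3-\gamma,\,k-3]\bigr)=\emptyset.$$
By (2), $|I(x)|+|O(y)|\le N-\gamma$. Similarly, $|I(y)|+|O(x)|\le N-\gamma$.

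Adding these and using (3), we get $|Z_x|+|Z_y|\ge2\gamma$. So $|Z_x|=|Z_y|=\gamma$, and both inequalities are equalities. Therefore
$$\mathbb Z_N\setminus I(x)=O(y)+[k-3-\gamma,\,k-3]=(\mathbb Z_N\setminus I(y))-1.$$
Thus $I(x)=I(y)-1$, and likewise $I(y)=I(x)-1$.

Both sets are nonempty and proper. Hence $N$ is even, and they are the two parity classes. By (3), $\gamma=0$ and $O(x),O(y)$ are parity classes too. Neither $x$ nor $y$ is insertable, so $O(x)=I(x)$ and $O(y)=I(y)$. Then (3) shows that $k$ is odd.

We may assume that $x\leftrightarrow v_i$ for even $i$ and $y\leftrightarrow v_i$ for odd $i$. There are no other arcs between $\{x,y\}$ and $C$.

Put $S=V(C)\cup\{x,y\}$, and suppose $S\ne V(D)$. Some vertex $z\notin S$, necessarily good, has an in-neighbour in $S$.

* If $z$ has no in-neighbour on $C$, then by symmetry $x\to z$. Since $z$ is good, $z\to v_0$. Then $x\,z\,v_0\cdots v_{k-3}\,x$ is a $k$-cycle, a contradiction.
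* Otherwise $C\Rightarrow z$. Take a shortest path from $z$ to $S$. If it ends at $x$ or $y$, extend it by one arc to $C$. This yields an ear with empty gap that avoids $x$ or $y$, contrary to optimality.

So $S=V(D)$.

Suppose an arc joins two vertices of $C$ of equal parity. By symmetry it is $v_0\to v_{2i}$, with $2\le2i\le N-2$. Then $x\,v_0\,v_{2i}\,x$ is a 3-cycle. Consider also the cycles
$$x\,v_0\,v_{2i}\cdots v_h\,y\,v_1\cdots v_c\,x,$$
where $h\in[2i+1,N-1]$ is odd and $c\in[0,2i-2]$ is even. The segment $v_1\cdots v_c$ is empty when $c=0$. Their lengths $h-2i+c+4$ cover all odd numbers in $[5,N+1]$. Since $k\le N+1$ is odd, $D$ has a $k$-cycle, a contradiction.

Hence $D$ is bipartite, with both sides of size $n/2\ge2$. The side containing $x$ is dominated by $y$, so any two of its vertices form a bad pair. All degrees in $K^*_{n/2,n/2}$ equal $n$, so (BGL) allows at most one of its arcs to be absent from $D$. This proves Theorem 1. ∎

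## 4. Proof of Theorem 2

In an LOSD every vertex is good, so Lemma 4(b) applies to all vertices.

**(a)** The composition is clearly strong. Consider two out-neighbours of a vertex of $D_i$. They are adjacent by construction if one lies in $D_i$, or if both lie in the same set $E_{ij}$. Otherwise they lie in $E_{ij}$ and $E_{ij'}$, where $i,j,j'$ occur in this cyclic order. They are then adjacent because $E_{ij'}\subseteq E_{jj'}$. So $D$ is an LOSD.

A cycle meeting at least two parts projects to a closed walk in $\Gamma$, so its length is at least $g(\Gamma)$. Conversely, a cycle of $\Gamma$ *lifts* to a cycle of $D$ of the same length: choose one vertex of $E_{ij}$ for each of its arcs $ij$.

It remains to show that a non-Hamiltonian cycle $C$ meeting at least two parts has an insertable vertex. Otherwise $C\Rightarrow v$ for some vertex $v$, say $v\in D_j$. All parts met by $C$ then have indices in the interval $N^-(j)\cup\{j\}$. This interval induces an acyclic subgraph of $\Gamma$. Indeed, a backward arc $i'\to i$ within it would force $j\to i$ by in-roundness, whereas $i\to j$. This contradiction proves (a).

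**(b)** Sufficiency follows from (a). For necessity, we adapt the hub decomposition that Aboulker, Aubian and Charbit [1] gave for oriented graphs whose out-neighbourhoods are transitive tournaments.

Let $D$ be a strong LOSD without a $k$-cycle. Call a nonempty proper subset $H\subset V(D)$ a *hub* if $D[H]$ is strong and $H\Rightarrow v$ for every $v\notin H$ with an in-neighbour in $H$.

Every cycle of length less than $k$ lies in a hub. To see this, insert vertices for as long as possible. The length stays below $k\le n$, and Lemma 4(b) applies. A vertex on no 2-cycle is a hub by itself. So every vertex lies in a hub.

Suppose hubs $H$ and $H'$ intersect and neither contains the other. Since $D[H']$ is strong, some $v\in H'\setminus H$ has an in-neighbour in $H$, so $H\Rightarrow v$. Similarly, $H'\Rightarrow v'$ for some $v'\in H\setminus H'$. Then $v\to v'$, contradicting $H\Rightarrow v$. Hence the maximal hubs $H_1,\dots,H_r$ partition $V(D)$, and $r\ge2$.

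For $i\ne j$, let $E_{ij}$ be the set of vertices of $H_j$ with an in-neighbour in $H_i$. All of $H_i$ dominates $E_{ij}$, so the vertices of $E_{ij}$ are pairwise adjacent. Let $\Gamma$ have the arc $ij$ when $E_{ij}\ne\emptyset$. Then $\Gamma$ is strong. Each of its cycles lifts to a cycle of $D$ of the same length that lies in no hub. Therefore $g(\Gamma)>k\ge3$.

Each out-neighbourhood in $\Gamma$ is thus a tournament without 3-cycles, and so is transitive. Let $\varphi(i)$ be the source of $N^+(i)$. If $i\to j$ and $j\ne\varphi(i)$, then
$$\varphi(i)\to j\qquad\text{and}\qquad E_{ij}\subseteq E_{\varphi(i),j}.\tag{6}$$
The inclusion holds because every vertex of $E_{ij}$ is adjacent to every vertex of $E_{i,\varphi(i)}$, and there is no arc from $H_j$ to $H_{\varphi(i)}$.

Take a cycle of the map $\varphi$, and let $U$ be the union of the corresponding hubs. Then $D[U]$ is strong. Iterating (6) shows that $U\Rightarrow v$ for every $v\notin U$ with an in-neighbour in $U$. Since $U$ properly contains a maximal hub, $U=V(D)$.

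We may therefore index the hubs by $\mathbb Z_r$ so that $\varphi(i)=i+1$. Now (6) says that $\Gamma$ is in-round and that the sets $E_{ij}$ are nested as required. The parts $D[H_i]$ are strong LOSDs without $k$-cycles. ∎
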